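# Multiplicative Chow–Künneth decompositions on Fano varieties of K3 type: a sharp criterion and counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the existence of a standard multiplicative Chow–Künneth (MCK) decomposition on Gushel–Mukai fourfolds and on a large class of blow-ups. Every special Gushel–Mukai fourfold has an MCK decomposition, while the very general Gushel–Mukai fourfold has none. The conjecture that Fano varieties of K3 type have an MCK decomposition is therefore false, even in Picard rank one. We show that it fails in every even dimension at least 4. We also settle the 21 families considered by Bolognesi and Laterveer: their theorem holds for 8 of them and fails for the other 13.

## 1. Introduction

We work over $\mathbb C$, with rational coefficients for Chow groups and cohomology. A Chow–Künneth decomposition $h(X)=\bigoplus h^i(X)$, with projectors $\pi^i$, is *multiplicative* (MCK) if the product maps $h^i\otimes h^j$ to $h^{i+j}$ [SV1]. A variety of dimension $2m$ is *of K3 type* if $h^{p,q}=0$ for $p\ne q$, except that $h^{m-1,m+1}=h^{m+1,m-1}=1$. A smooth projective variety has *trivial Chow groups* if its cycle class maps are injective.

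### Known results

Laterveer [L1] conjectured that every Fano variety of K3 type has an MCK decomposition; see also [FLV, Question 1]. MCK decompositions have been obtained for:

- cubic fourfolds [Di, FLV] and Verra fourfolds [L2];
- Küchle fourfolds of types d3 [L3] and c7 [FLV];
- several Fatighenti–Mongardi families [L4];
- Gushel–Mukai (GM) sixfolds, by Xu [X] in 2026.

The main theorem of Bolognesi–Laterveer [BL] asserts the conjecture for 21 families of fourfolds from [BFMT]. To my knowledge, no counterexample was known, and the case of GM fourfolds was open.

### New results

For a fourfold $X$, let
$$P(X)=\mathrm{CH}^1(X)\cdot \mathrm{CH}^2(X)\subset \mathrm{CH}^3(X).$$
Call an MCK decomposition of $X$ *standard* if $h^i(X)$ is a (possibly empty) sum of Lefschetz motives for every $i\neq4$. On a Fano fourfold of K3 type, a non-standard decomposition would give a nonzero motive with zero cohomology, which is conjecturally impossible. The non-existence statements for very general varieties below are unconditional and exclude **all** MCK decompositions.

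**Theorem A.** *Let $X$ be obtained from a smooth projective fourfold $X_0$ by successive blow-ups along smooth connected centres. Assume one of the following.*

*(a) $X_0$ is a cubic or GM fourfold, and all centres have trivial Chow groups.*

*(b) $X_0$ has trivial Chow groups, one centre is birational to a K3 surface, and all other centres have trivial Chow groups.*

*Then $X$ has a standard MCK decomposition if and only if $P(X)$ injects into cohomology.*

No Fano, genericity or Franchetta hypothesis is needed. Proposition 3.2 translates the condition into explicit conditions on the centres.

**Theorem B.** *For a smooth GM fourfold $X$, the following are equivalent:*

1. *$X$ has a standard MCK decomposition;*
2. *$P(X)$ injects into cohomology;*
3. *$20\,c_1(X)c_2(X)=17\,c_1(X)^3$ in $\mathrm{CH}^3(X)$.*

*These conditions hold for every special GM fourfold (that is, of double cover type). The very general GM fourfold has no MCK decomposition.*

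**Theorem C.** *Consider the 21 families of [BL, Table 1].*

- *Every smooth member of C-3, C-6, C-15, K3-41, K3-55, K3-56, K3-59 and K3-60 has an MCK decomposition.*
- *The very general member of C-1, C-10, C-12, K3-24, K3-25, K3-26, K3-28, K3-30, K3-40, K3-46, K3-47, K3-49 and K3-58 has none.*

**Theorem D.** *For every $m\ge2$ there is a Fano variety of K3 type of dimension $2m$ with no MCK decomposition.*

Theorem C contradicts [BL, Theorem 4.1] for 13 families, and contradicts [L5] for K3-30. The argument in the arXiv version of [BL] has three gaps.

- The proof of its Proposition 3.4 deduces the Franchetta property for a product from that of one factor, when the other factor has trivial Chow groups. This ignores monodromy on those Chow groups, for example on the 27 lines of a cubic surface.
- For K3-24 and K3-30, the injectivity statement quoted there concerns different ambient varieties.
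- For K3-40 and K3-58, the centre is a non-minimal surface, which need not have an MCK decomposition.

Our obstruction is modelled on Beauville's Fano threefold examples [Be2] and on Mumford's argument [Mum]. The use of lines to decompose a small diagonal goes back to Voisin; see [V] and [Fu]. I do not know whether the criterion of Theorem A holds for all Fano fourfolds of K3 type.

## 2. Preliminaries

Given an MCK decomposition, the groups $\mathrm{CH}^k_{(0)}=\pi^{2k}_*\mathrm{CH}^k$ of classes of *grade 0* form a subring. For $j\ne2k$, the classes in $\pi^j_*\mathrm{CH}^k$ are homologically trivial. Hence
$$\mathrm{CH}^k_{\rm hom}=0\quad\Longrightarrow\quad \mathrm{CH}^k=\mathrm{CH}^k_{(0)}.\tag{1}$$

Call a smooth projective fourfold *admissible* if $\mathrm{CH}^k_{\rm hom}=0$ for $k\ne3$. Fano fourfolds with $H^3=0$ are admissible by Bloch–Srinivas [BS]. By the blow-up formula, so are all the fourfolds in Theorem A.

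**Lemma 2.1.** *If an admissible fourfold $X$ has a standard MCK decomposition, then $P(X)=\mathrm{CH}^3_{(0)}(X)$, and this group maps isomorphically to $H^6(X)$.*

*Proof.* By (1), $P(X)\subset\mathrm{CH}^3_{(0)}(X)$. The latter group is isomorphic to $H^6(X)$ because $h^6(X)$ is a sum of Lefschetz motives. Since $H^2(X)$ is algebraic, hard Lefschetz shows that $P(X)\to H^6(X)$ is onto. ∎

**Lemma 2.2 (spreading).** *Consider a smooth projective family over a smooth connected base $B$. The fibres with an MCK decomposition are parametrized by a countable union of closed subsets of $B$. The same holds for any property asserting the existence of cycles on powers of the fibre that satisfy given Chow-theoretic identities with cycles defined over $B$.*

*Proof.* Tuples of cycles on powers of the fibres are parametrized by countably many smooth connected varieties that are projective over $B$. On each of them, cohomological conditions are constant, and a rational equivalence holds on a countable union of closed subsets [V, Lemma 3.2]. Take the images in $B$. ∎

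So such a property passes from the general fibre to every fibre. If it fails on one fibre, it fails on the very general fibre.

We use two further results.

**Beauville–Voisin** ([BV], [SV1, §8]). The Picard group of a projective K3 surface $S$ is spanned by rational curves. All points on rational curves have the same class $o$. There is an MCK decomposition with $\pi^0=o\times S$, $\pi^4=S\times o$ and $\pi^1=\pi^3=0$.

**Shen–Vial** [SV2, Proposition 2.4]. Let $Y\subset X$ be smooth of codimension $c$, and suppose that both have MCK decompositions. (These are automatically self-dual [FLV, §2].) Suppose that the graph of the inclusion and the Chern classes of $N_{Y/X}$ have grade 0. Then $\mathrm{Bl}_YX$ has an MCK decomposition with
$$h^k(\mathrm{Bl}_YX)\cong h^k(X)\oplus\bigoplus_{l=1}^{c-1}h^{k-2l}(Y)(-l).$$

## 3. Blow-ups

Let $f:\widetilde X\to X$ be the blow-up of an admissible fourfold along a smooth connected centre $i:Y\hookrightarrow X$ of dimension at most 2. Let $j:E\hookrightarrow\widetilde X$ be the exceptional divisor and $p:E\to Y$ the projection. Let $\ell$ be a line in a fibre of $p$.

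If $Y$ is birational to a K3 surface $S$, we identify $\mathrm{CH}_0(Y)$ with $\mathrm{CH}_0(S)$. We then write $x_1,\dots,x_r\in S$ for the images of the exceptional curves of $Y\to S$.

**Lemma 3.1.** *(a) If $Y$ has trivial Chow groups, then*
$$P(\widetilde X)=f^*\big(P(X)+i_*\mathrm{CH}_1(Y)\big)\oplus\mathbb Q\ell .$$
*(b) If $Y$ is birational to a K3 surface, then*
$$P(\widetilde X)=f^*\big(P(X)+i_*\mathrm{CH}_1(Y)\big)\oplus j_*p^*\big(i^*\mathrm{CH}^2(X)+\langle o,x_1,\dots,x_r\rangle\big).$$

*Proof.* Suppose first that $Y$ is a surface. Let $D\in\mathrm{CH}^1(X)$, $\alpha\in\mathrm{CH}^2(X)$ and $\beta\in\mathrm{CH}^1(Y)$. By the blow-up formula and the key formula [Ful, §6.7], $P(\widetilde X)$ is spanned by $f^*P(X)$ and the classes
$$E\cdot f^*\alpha=j_*p^*i^*\alpha,\qquad f^*D\cdot j_*p^*\beta=j_*p^*(i^*D\cdot\beta),$$
$$E\cdot j_*p^*\beta=j_*p^*\big(c_1(N_{Y/X})\cdot\beta\big)-f^*i_*\beta .$$
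In case (a), the products $i^*D\cdot\beta$ span $\mathrm{CH}_0(Y)=\mathbb Q$, which gives the formula.

In case (b), $\mathrm{CH}^1(Y)$ is spanned by the exceptional curves and the strict transforms of rational curves on $S$. The product of a divisor with such a curve is a multiple of the class of a point on that curve. The multiple is nonzero if the divisor is ample. Hence
$$i^*\mathrm{CH}^1(X)\cdot\mathrm{CH}^1(Y)=\mathrm{CH}^1(Y)\cdot\mathrm{CH}^1(Y)=\langle o,x_1,\dots,x_r\rangle,$$
which again gives the formula.

Now let $Y$ be a point or $\mathbb P^1$, and let $D$ be ample on $X$. Then $\mathrm{CH}^3(\widetilde X)=f^*\mathrm{CH}^3(X)\oplus\mathbb Q\ell$. The class $\ell$ is a multiple of $E^3$ or of $E^2f^*D$, respectively. The group $\mathrm{CH}^2(\widetilde X)$ is spanned by $f^*\mathrm{CH}^2(X)$, $E^2$ and $Ef^*D$. So the projection formula gives
$$f_*P(\widetilde X)=P(X)+\mathbb Qf_*E^3=P(X)+i_*\mathrm{CH}_1(Y).\qquad∎$$

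**Proposition 3.2.** *Assume either that*

*(a) $X$ has a standard MCK decomposition and $Y$ has trivial Chow groups, or that*

*(b) $X$ has trivial Chow groups and $Y$ is birational to a K3 surface.*

*Then the following are equivalent:*

1. *$\widetilde X$ has a standard MCK decomposition;*
2. *$P(\widetilde X)$ injects into cohomology;*
3. *in case (a), $i_*\mathrm{CH}_1(Y)\subset P(X)$; in case (b), $i^*\mathrm{CH}^2(X)\subset\mathbb Qo$ and every $x_k$ has class $o$.*

*Proof.* Lemmas 2.1 and 3.1 give $1\Rightarrow2\Rightarrow3$. Assume 3. We check the hypotheses of Shen–Vial. A variety with trivial Chow groups has an MCK decomposition into Lefschetz motives in which every class has grade 0. Its diagonal is a sum of exterior products $\sum e_a\times e^a$.

In case (a), all classes on $Y$ have grade 0. The graph of $i$ is $\sum e_a\times i_*e^a$. Each $i_*e^a$ has grade 0, by (1) in codimension different from 3 and by Lemma 2.1 in codimension 3.

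In case (b), $Y$ is obtained from $S$ by repeatedly blowing up points of class $o$. By Shen–Vial it has an MCK decomposition whose grade 0 part is $\mathbb Q\oplus\mathrm{CH}^1(Y)\oplus\mathbb Qo$. This contains $i^*\mathrm{CH}^*(X)$. It also contains $c_1(N_{Y/X})$ and $c_2(N_{Y/X})=i^*[Y]$. The graph of $i$ is $\sum i^*e_a\times e^a$, so it has grade 0.

In both cases the resulting decomposition is standard, by the formula for $h^k(\mathrm{Bl}_YX)$. ∎

**Proof of Theorem A.** Necessity is Lemma 2.1. Suppose that $P(X)$ injects into cohomology. Pull-back under a blow-up is injective and preserves $P$, so $P$ injects at every earlier stage. The fourfold $X_0$ then has a standard MCK decomposition. This is clear in case (b), is proved in [Di, FLV] for cubics, and is the implication $2\Rightarrow1$ of Theorem B for GM fourfolds (§5). Now apply Proposition 3.2 to each blow-up in turn. ∎

**Examples.** Proposition 3.2 gives MCK decompositions in the following cases.

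1. The blow-up of any cubic or special GM fourfold along disjoint surfaces isomorphic to $\mathbb P^2$. Here $i_*\mathrm{CH}_1(Y)$ is spanned by $D\cdot[Y]$ for an ample divisor $D$.
2. The blow-up, along *any* K3 surface, of a fourfold with trivial Chow groups whose $\mathrm{CH}^2$ is spanned by products of divisors. This covers all smooth projective toric fourfolds, the flag variety of $\mathrm{Sp}_4$, and the product of $\mathbb P^1$ with any threefold with trivial Chow groups.

## 4. An unconditional obstruction

Let $V$ be smooth projective of dimension $n$. Call $z\in\mathrm{CH}^k(V)$ *essential* if $\gamma_*z\ne z$ for every $\gamma\in\mathrm{CH}^n(V\times V)$ that acts as zero on $H^{2k-2}(V)$.

A split injection $\Phi:h(V)(-l)\to h(X)$ preserves essential classes. Indeed, if $\Psi\Phi=\mathrm{id}$ and $\gamma$ fixes $\Phi_*z$, then $\Psi\gamma\Phi$ fixes $z$.

**Lemma 4.1.** *Suppose that $\mathrm{CH}^1_{\rm hom}(X)=\mathrm{CH}^m_{\rm hom}(X)=0$ and that $\mathrm{CH}^1(X)\cdot\mathrm{CH}^m(X)$ contains an essential class. Then $X$ has no MCK decomposition.*

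*Proof.* By (1), the projector $\pi^{2m+2}$ of an MCK decomposition would fix this class. But $\pi^{2m+2}$ acts as zero on $H^{2m}(X)$. ∎

**Lemma 4.2.** *Let $W$ be smooth, projective and connected, with $H^{1,0}(W)=0$. Let $Z\in\mathrm{CH}^k(W\times V)$ satisfy $Z_{w_0}=0$ for some $w_0$, and let $\eta\in H^{n-k+2,n-k}(V)$. Let $W'\subset W$ be an irreducible subvariety on whose smooth locus the 2-form $Z^*\eta$ is not identically zero. Then $Z_w$ is essential for very general $w\in W'$.*

*Proof.* Suppose not. The countability argument of Lemma 2.2 gives a smooth connected projective variety $T$, a morphism $g:T\to W$ with image $\overline{W'}$, and a cycle $\Gamma\in\mathrm{CH}^n(T\times V\times V)$ with the following property. For general $t$, the correspondence $\Gamma_t$ acts as zero on $H^{2k-2}(V)$ and fixes $Z_{g(t)}$.

Compose $\Gamma$ with $Z$ to get $Z'\in\mathrm{CH}^k(T\times W\times V)$ with fibres $Z'_{t,w}=\Gamma_{t*}Z_w$. Since $H^{1,0}(W)=0$,
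$$Z'^*\eta\in H^{2,0}(T\times W)=H^{2,0}(T)\oplus H^{2,0}(W).$$
This form vanishes on $\{t\}\times W$, because $\Gamma_t^*\eta=0$ by Poincaré duality. It vanishes on $T\times\{w_0\}$, because $Z_{w_0}=0$. So $Z'^*\eta=0$.

The cycle $(\mathrm{id},g)^*Z'-g^*Z$ on $T\times V$ is rationally trivial on the general fibre over $T$. By [BS] it is supported over a proper closed subset of $T$, so it pulls $\eta$ back to the zero 2-form. Hence $g^*Z^*\eta=0$, a contradiction. ∎

**Corollary 4.3.**

*(a) Let $S$ be a K3 surface and let $W'\subset S^{[d]}$ be irreducible of dimension greater than $d$. Then $[z]-d\,o$ is essential for very general $z\in W'$. In particular, $x-o$ is essential for very general $x\in S$.*

*(b) On any smooth cubic fourfold, the difference of a very general pair of lines is essential.*

*(c) In Lemma 3.1(b), if $i^*\mathrm{CH}^2(X)+\langle o,x_1,\dots,x_r\rangle$ contains an essential class of $S$, then $\widetilde X$ has no MCK decomposition.*

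*Proof.* For (a), take $W=S^{[d]}$, and let $w_0$ be supported at a point of class $o$. The form $Z^*\eta$ is symplectic [Be1], so its isotropic subvarieties have dimension at most $d$.

For (b), let $W$ be the square of the variety of lines, and take $w_0$ on the diagonal. By [BD], the variety of lines is hyperkähler and its 2-form comes from $H^{3,1}$ of the cubic.

For (c), use the split injection $h(S)(-1)\to h(\widetilde X)$ induced by $j_*p^*$, together with Lemmas 3.1 and 4.1. ∎

## 5. Gushel–Mukai fourfolds

Let $V=\mathbb C^5$. An *ordinary* GM fourfold is a smooth intersection of $\mathrm{Gr}(2,V)$ with a hyperplane and a quadric. A *special* GM fourfold is a smooth double cover of a codimension 2 linear section of $\mathrm{Gr}(2,V)$, branched along a quadric section. Together they form one irreducible family of Fano fourfolds of K3 type and Picard rank one [DIM, §§2, 4].

Let $\mathcal U$ be the tautological bundle, and put $h=c_1(\mathcal U^\vee)$ and $s=c_2(\mathcal U)$. By [DIM, §5.1],
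$$\deg h^4=10,\quad \deg h^2s=4,\quad \deg s^2=2,\quad c_1(X)=2h,\quad c_2(X)=3h^2+s.$$

Let $A\subset\mathrm{CH}^*(X)$ be the subring generated by $h$ and $s$. Let $I_n\subset\mathrm{CH}^*(X^n)$ be the span of the exterior products of a class of $A$ on one factor with an arbitrary class on the other $n-1$ factors. Write $\Delta:X\to X^2$ for the diagonal map and $\delta\in\mathrm{CH}^8(X^3)$ for the small diagonal.

**Proposition 5.1.** *On every smooth GM fourfold, $\Delta_*(A^{>0})\subset I_2$ and $\delta\in I_3$.*

*Proof.* By Lemma 2.2 we may assume that $X$ is cut out by a general 2-form $\omega$ on $V$ and a general quadratic form $q$ on $\wedge^2V$. Since $\Delta_*(ab)=\Delta_*(a)\cdot(b\times 1)$, it suffices to treat $\Delta_*h$, $\Delta_*s$ and $\delta$. We write $\equiv$ for congruence modulo $I_n$.

**Step 1: the class $h$.** The smooth fivefold $M=\mathrm{Gr}(2,V)\cap\{\omega=0\}$ has a torus action with finitely many fixed points, so it has trivial Chow groups. By the weak and hard Lefschetz theorems, $\mathrm{CH}^*(M)$ is generated by $h$ and $s$. The excess intersection formula gives
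$$2\Delta_*h=\Delta_M|_{X\times X}\in A\otimes A.$$
The correspondence $\Delta_*h$ acts as multiplication by $h$. Writing $h_k$ for the class $h$ on the $k$-th factor, we obtain
$$h_k\cdot\mathrm{CH}^*(X^n)\subset I_n.\tag{2}$$

**Step 2: the lines on $X$.** The geometry in this step is known; see [DK].

Let $v_0\in\mathbb P(V)$ be the kernel of $\omega$. The locus $\Sigma=\{U\in X: v_0\subset U\}$ is a smooth quadric surface. It is the degeneracy locus of $\omega:\mathcal U\to(V/\mathcal U)^\vee$. The Porteous class of this map is $h^2-2s$, which has degree 2. Hence
$$[\Sigma]=h^2-2s\in A.$$

Lines in $\mathrm{Gr}(2,V)$ correspond to flags $v\subset V_3$. Let $L=v\wedge V_3$ be the associated rank 2 bundle on the flag variety. The variety $F$ of lines on $X$ is the zero locus of the section $(\omega,q)$ of $L^\vee\oplus\mathrm{Sym}^2L^\vee$. By Bertini it is smooth and projective of pure dimension 3. Put
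$$\lambda=c_1(L^\vee),\qquad c=c_2(L),$$
and let $\xi$ be the hyperplane class pulled back from $\mathbb P(V)$. The fibre of $F\to\mathbb P(V)$ over $v_0$ consists of the two rulings $R_1,R_2$ of $\Sigma$. Put $F^\circ=F\setminus(R_1\cup R_2)$.

For $v\ne v_0$, the locus $C_v=\{U\in X:v\subset U\}$ is the conic $q=0$ in $\mathbb P(\mathcal E_v)$, where $\mathcal E_v=v\wedge v^\perp$. The rank 3 bundle $\mathcal E$ on $\mathbb P(V)\setminus\{v_0\}$ has
$$c(\mathcal E)=\frac{(1-\xi)^5}{1-2\xi}=1-3\xi+4\xi^2-2\xi^3.$$
Since $q$ is general, $q|_{\mathcal E_v}$ is never zero, and the discriminant is a reduced sextic over whose general points $C_v$ is a pair of distinct lines.

The universal line $\mathbb L=\mathbb P_F(L)$ therefore maps birationally onto a divisor of class $6\xi$ in $\mathbb P_X(\mathcal U)$. Under $\mathbb P_X(\mathcal U)\to X$, the classes $\xi$ and $\xi^3$ push forward to $1$ and $h^2-s$. On $\mathbb L$ we have
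$$c=h(\lambda-h),\qquad s=\xi(h-\xi).\tag{3}$$
It follows that $\mathbb L\to X$ has degree 6, and that
$$\deg_F(\lambda\xi^2)=\deg_{\mathbb L}(h^2\xi^2)=6\deg_X\big(h^2(h^2-s)\big)=36.\tag{4}$$

On $F^\circ$, the form $q$ is the product of the quotient map $\mathcal E\to\mathcal E/L$ and a nowhere zero map $\mathcal E\to(\mathcal E/L)^{-1}$. So passing to the residual line in $C_v$ is a regular involution $\iota$ of $F^\circ$. It fixes $\xi$ and changes the sign of $u=c_1(\mathcal E/L)$. The identity $c(\mathcal E)=c(L)(1+u)$ gives, on $F^\circ$,
$$\lambda=u+3\xi,\qquad c=u^2+3u\xi+4\xi^2,\qquad uc=-2\xi^3.\tag{5}$$

**Step 3: reduction to cycles on $F$.** For $n=2,3$, define
$$\Gamma_n:\mathrm{CH}_*(F)\to\mathrm{CH}_{*+n}(X^n)/I_n$$
by pulling back to the $n$-th fibre power of $\mathbb L$ over $F$ and pushing forward to $X^n$. By (2), multiples of any $h_k$ on this fibre power push forward into $I_n$. The relative diagonal of $\mathbb L$ has class $h_1+h_2-\lambda$, and the relative small diagonal has class $(h_1+h_2-\lambda)(h_1+h_3-\lambda)$. Together with (3), this gives
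$$\Gamma_n\big(c\cdot\mathrm{CH}^*(F)\big)=0,\qquad 6\delta\equiv\Gamma_3(\lambda^2),\qquad 6\Delta_*s\equiv\Gamma_2(\lambda\xi^2).\tag{6}$$

**Step 4: the small diagonal.** Every class in $\mathrm{CH}_4(\Sigma^3)$ is a sum of exterior products, each of which has a factor $[\Sigma]$. Hence $\Gamma_3(R_1)=\Gamma_3(R_2)=0$. So $\Gamma_3$ is well defined on $\mathrm{CH}_1(F^\circ)$.

We claim that $\Gamma_3\circ\iota_*=-\Gamma_3$ on this group. Let $C$ be the smooth projective model of an irreducible curve in $F^\circ$. Let $Z,Z'\in\mathrm{CH}^3(C\times X)$ be the corresponding family of lines and the residual family. The map $\mathcal O(-\xi)\to V/\mathcal U$ on $C\times X$ vanishes in the expected codimension. Its zero cycle is $Z+Z'$ plus multiples of surfaces $\{t\}\times\Sigma$. Therefore
$$Z+Z'\in\mathrm{CH}^*(C)\otimes A.$$
Now $\Gamma_3(C)$ is the push-forward to $X^3$ of the product of the three pull-backs of $Z$ to $C\times X^3$. Any such product with a factor from $\mathrm{CH}^*(C)\otimes A$ pushes forward into $I_3$. So replacing $Z$ by $Z'$ multiplies the result by $(-1)^3$. This proves the claim.

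By (5), the class $\lambda^2-2c=\xi^2-u^2$ is $\iota$-invariant on $F^\circ$. By (6) and the claim,
$$6\delta\equiv\Gamma_3(\lambda^2-2c)=0.$$

**Step 5: the class $s$.** Let $\ell_1,\ell_2$ be lines in the two rulings of $\Sigma$. Since $\ell_1+\ell_2=h[\Sigma]\in A$, we have
$$\ell_1\times\ell_1\equiv\ell_2\times\ell_2\equiv-\ell_1\times\ell_2\equiv-\ell_2\times\ell_1.$$
Call this class $\varepsilon$. The Künneth decomposition of the diagonal of $\Sigma$ gives $\Delta_*[\Sigma]\equiv-2\varepsilon$. Since $[\Sigma]=h^2-2s$, we get $\Delta_*s\equiv\varepsilon$. It remains to show that $\varepsilon=0$ modulo $I_2$.

Define $\theta$ on $\mathrm{CH}_0(F)$ by $\theta(z)=\Gamma_2(z)-(\deg z)\varepsilon$. It vanishes on points of $R_1\cup R_2$, so it factors through $\mathrm{CH}_0(F^\circ)$. There it is $\iota$-invariant, because a line and its residual line add up to $c_3(V/\mathcal U)\in A$. Thus $\theta(u\xi^2)=\theta(u^3)=0$, and (5) gives
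$$\theta(\lambda\xi^2)=3\theta(\xi^3),\qquad 3\theta(u^2\xi)=-2\theta(\xi^3),\qquad \theta(c\xi)=\tfrac{10}{3}\theta(\xi^3).$$
By (4) and (6), $\theta(\lambda\xi^2)=6\varepsilon-36\varepsilon$. Hence $\theta(\xi^3)=-10\varepsilon$ and
$$\theta(c\xi)=-\tfrac{100}{3}\varepsilon .$$
On the other hand, $\Gamma_2(c\xi)=0$ by (6), so $\theta(c\xi)=-\deg_F(c\xi)\,\varepsilon$. Since $\deg_F(c\xi)$ is an integer, $\varepsilon=0$. ∎

### Proof of Theorem B

**The equivalence.** The implication $1\Rightarrow2$ is Lemma 2.1. The class
$$20c_1c_2-17c_1^3=8(5hs-2h^3)$$
lies in $P(X)$ and is homologically trivial. This gives $2\Rightarrow3$.

Assume 3. Since $A^3$ is spanned by $h^3$ and $hs$, it has dimension one. So the intersection pairing on $A$ is perfect. Choose dual homogeneous bases $(e_a)$ and $(e^a)$ of $A$, and put
$$\pi_a=e^a\times e_a,\qquad \tau=\Delta_X-\sum_a\pi_a.$$
These are orthogonal projectors, and $\tau_*A=0$. Give $\pi_a$ degree $2\operatorname{codim}e_a$ and give $\tau$ degree 4. This defines a self-dual Chow–Künneth decomposition consisting of Lefschetz motives outside degree 4. It is multiplicative if every nonzero component of $\delta$ has total degree 16. Up to permutation, there are four kinds of component.

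- $(\pi_a\otimes\pi_b\otimes\pi_c)_*\delta=\deg(e^ae^be^c)\,e_a\times e_b\times e_c$. This vanishes unless the total degree is 16.
- $(\pi_a\otimes\pi_b\otimes\tau)_*\delta=e_a\times e_b\times\tau_*(e^ae^b)=0$.
- $(\pi_a\otimes\tau\otimes\tau)_*\delta=e_a\times(\tau\otimes\tau)_*\Delta_*e^a$. If $e^a$ has codimension 0, the total degree is $8+4+4$. Otherwise it vanishes by Proposition 5.1, since $\tau^{\otimes n}$ kills $I_n$.
- $(\tau^{\otimes3})_*\delta=0$, again by Proposition 5.1.

This proves $3\Rightarrow1$.

**Special GM fourfolds.** Here $A$ is pulled back from the smooth quintic del Pezzo fourfold. That fourfold has trivial Chow groups, because its blow-up along a suitable plane is the blow-up of $\mathbb P^4$ along a twisted cubic [Fuj]. Hence $5hs=2h^3$, and condition 3 holds.

**The very general GM fourfold.** We use the following construction [DIM, Proposition 7.1 and its proof], which goes back to Roth and Prokhorov.

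> Let $S\subset\mathbb P^6$ be a general K3 surface of degree 10, and let $x\in S$ be a general point. Projection from $x$ embeds $\mathrm{Bl}_xS$ in a smooth quadric $Q\subset\mathbb P^5$. The blow-up $\widetilde X$ of $Q$ along $\mathrm{Bl}_xS$ is also the blow-up $f:\widetilde X\to X$ of a smooth GM fourfold along a plane.

Take $x$ very general. Apply Lemma 3.1(b) and Corollary 4.3(a) to $\widetilde X\to Q$. They show that the homologically trivial class $\zeta=j_*p^*(x-o)$ lies in $P(\widetilde X)$ and is essential.

Now apply Lemma 3.1(a) to $f$. The centre is a plane, so $P(\widetilde X)=f^*P(X)\oplus\mathbb Q\ell$. Since $\zeta$ is homologically trivial, $\zeta=f^*z$ for some $z\in P(X)$. The class $z$ is essential, because if $\gamma$ fixes $z$ then $f^*\gamma f_*$ fixes $\zeta$.

By Lemma 4.1, $X$ has no MCK decomposition. By Lemma 2.2, neither does the very general GM fourfold. ∎

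## 6. Proof of Theorem C

By Lemma 2.2, it suffices to treat the general member in the positive cases, and to find one smooth member without an MCK decomposition in each negative case. All members are admissible. We use the geometric descriptions in [BFMT] and [BL, §4].

### 6.1 The families C-$n$

C-3 and C-15 are blow-ups of a cubic along one plane and along two disjoint planes. C-6 is the blow-up of a nodal cubic at its node, which is also the blow-up of $\mathbb P^4$ along a sextic K3 surface. The examples in §3 cover these three families.

C-1 is the blow-up $X$ of a smooth cubic $X_0$ along a smooth surface $X_0\cap\mathbb P^3$. Fix any smooth $X_0$. Every smooth cubic surface contains two skew lines. So a very general $\mathbb P^3$ is spanned by a very general pair of lines $\ell_1,\ell_2\subset X_0$. By Lemma 3.1(a) and Corollary 4.3(b), $P(X)$ contains the essential class $f^*(\ell_1-\ell_2)$. Lemma 4.1 applies.

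A very general member of C-10 or C-12 has a birational morphism onto such an $X$. For C-12 the cubic contains a plane, but the $\mathbb P^3$ is still very general. Pull-back preserves $P$ and essential classes, so Lemma 4.1 applies again.

### 6.2 The families K3-$n$

Each of these is the blow-up of a fourfold $X_0$ along the intersection $Y$ of two general members of a linear system, as follows.

| $n$ | $X_0$ | linear system |
|---|---|---|
| 24 | zero locus of $\mathcal U^\vee(1)$ on $\mathrm{Gr}(2,5)$ | $\mathcal O(1)$ |
| 25, 26, 28 | linear section of $\mathrm{Gr}(2,6)$, $\mathrm{LG}(3,6)$, $G_2\mathrm{Gr}(2,7)$ | $\mathcal O(1)$ |
| 30 | $Q^4$ | $\mathcal O(2)$ |
| 46 | $Q^4$ blown up along a line | quadrics containing the line |
| 47 | intersection of two $(1,1)$-divisors in $\mathbb P^3\times\mathbb P^3$ | $\mathcal O(1,1)$ |
| 49 | $(1,1)$-divisor in $\mathbb P^2\times Q^3$ | $\mathcal O(1,1)$ |
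| 40 | $Q^4$ blown up along a quadric surface | pull-back of $\mathcal O(2)$ |
| 58 | $\mathbb P^1\times\mathrm{Bl}_{\rm line}\mathbb P^3$ | pull-back of $\mathcal O(1,2)$ |
| 41, 55, 56, 59, 60 | $\mathbb P^1\times\mathbb P^3$, a $\mathbb P^1$-bundle over $Q^3$, $\mathbb P^1\times\mathrm{Bl}_{\rm pt}\mathbb P^3$, $\mathbb P^1\times\mathrm{Fl}(1,2;3)$, $(\mathbb P^1)^4$ | $-K_{X_0}/2$ |

Except for $n=40,58$, the centre $Y=S$ is a K3 surface. The five fourfolds in the last row have trivial Chow groups, and their rational Chow rings are generated by divisors. Example 2 of §3 applies to them.

**K3-40 and K3-58.** Here $Y$ is the blow-up of a K3 surface $S$ at the base points of a general pencil of hyperplanes in $\mathbb P^5$, respectively $\mathbb P^3$. For a very general pencil, a base point is a very general point of $S$. Apply Corollary 4.3(a) and (c).

In each remaining case we fix $S$ and vary $X_0\supset S$. By Corollary 4.3(a) and (c), it suffices to find a family of dimension greater than $d$ in $S^{[d]}$ whose members are restrictions of classes in $\mathrm{CH}^2(X_0)$.

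Leave K3-24 aside for now. In the other cases, $S$ is cut out in a fixed variety by a space $\Lambda$ of sections, and $X_0$ is cut out by a codimension 2 subspace $K\subset\Lambda$. Fix $\Lambda$ very general and let $K$ vary in its Grassmannian $G$. We will find, in the general $X_0$, a family of dimension at least $a$ of surfaces $T$ meeting $S$ in subschemes of length $d$. If the map $(K,T)\mapsto T\cap S$ has fibres of dimension at most $b$, then these subschemes move in dimension at least $\dim G+a-b$. The numbers are as follows.

| $n$ | $\dim G$ | $a$ | $b$ | $\dim G+a-b$ | $d$ |
|---|---|---|---|---|---|
| 30, 46 | 2 | 3 | 0 | 5 | 4 |
| 47 | 4 | 0 | 2 | 2 | 1 |
| 49 | 2 | 0 | 0 | 2 | 1 |
| 25 | 8 | 0 | 4 | 4 | 2 |
| 26 | 4 | 1 | 2 | 3 | 2 |
| 28 | 2 | 2 | 0 | 4 | 3 |

We now justify each row.

**K3-30 and K3-46.** Here $\Lambda$ is a net of quadrics and $K$ is a quadric $Q$ in it. Let $T$ be a general plane in $Q$; for K3-46 it misses the blown-up line. Then $T\cap S$ consists of the four intersection points of two conics, and these span $T$. Since $T\cap S$ is finite, $Q$ is the only quadric of the net containing $T$.

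**K3-47.** The pencil $K$ contains a degenerate bilinear form $\phi$. Let $x\in\mathbb P^3$ be in its left kernel, and put $T=X_0\cap(\{x\}\times\mathbb P^3)$. The $4\times4$ matrix of the map $\psi\mapsto\psi(x,\cdot)$ on $\Lambda$ has corank at most one for every $x$, since corank two has codimension 4. So $T$ is a plane, $T\cap S$ is one point, and this point determines $[\phi]$. The pencils containing $\phi$ form a $\mathbb P^2$.

**K3-49.** Let $K=\langle\phi\rangle$. The right kernel of $\phi$ is a line in $\mathbb P^4$, so it contains a point $x\in Q^3$. Put $T=\mathbb P^2\times\{x\}$. The $3\times3$ matrix of $\psi\mapsto\psi(\cdot,x)$ has corank at most one everywhere on $Q^3$. So $T\cap S$ is one point, and it determines $K$.

In the next three cases, $S$ is a very general K3 surface of genus 8, 9 or 10 [Muk]. It therefore contains no curve of degree at most 3. It is also the intersection of the ambient Grassmannian with a linear space.

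**K3-25.** The Pfaffian cubic surface in $\mathbb P(K)$ contains a line $\mathbb P(K_0)$. By the Kronecker normal form, the pencil $K_0$ of degenerate skew forms has a common isotropic subspace $V_4\subset\mathbb C^6$; compare [BD]. Put $T=X_0\cap\mathrm{Gr}(2,V_4)$.

The space $\Lambda$ restricts with rank at most 4 to $\wedge^2V_4$. The rank is exactly 4, since otherwise $S$ would contain a line or a conic. Hence $T$ is a quadric surface and $T\cap S$ has length 2. The line spanned by $T\cap S$ does not lie in $S$, so it contains a bivector of rank 4. This bivector determines $V_4$, and hence $K_0$. The subspaces $K\supset K_0$ form a 4-dimensional Grassmannian.

**K3-26.** For $v\in\mathbb P^5$, the Lagrangian subspaces containing $v$ form a quadric threefold $Q_v\subset\mathbb P^4_v$. The linear forms on the spaces $\mathbb P^4_v$ form the rank 5 bundle $\mathcal G=\mathcal O(1)\otimes\wedge^2_0(v^\perp/v)$. Let $\xi$ be the hyperplane class of $\mathbb P^5$. From $c(v^\perp/v)=(1-\xi^2)^{-1}$ we get $c(\wedge_0^2(v^\perp/v))=1+2\xi^2-3\xi^4$, and so $c_4(\mathcal G)=8\xi^4\ne0$.

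Therefore $K\otimes\mathcal O\to\mathcal G$ drops rank on a locus of dimension at least one. For $v$ in this locus, some hyperplane $H\in\mathbb P(K)$ contains $Q_v$. As for K3-25, $H$ is the only such hyperplane in $\mathbb P(\Lambda)$, the surface $T=X_0\cap Q_v$ is a quadric, and $T\cap S$ has length 2.

This subscheme determines $v$. Indeed, for $v'\ne v$ the space $\mathbb P^4_v\cap\mathbb P^4_{v'}$ consists of decomposable trivectors, so it cannot contain the line spanned by $T\cap S$. Finally, the pencils $K$ containing $H$ form a $\mathbb P^2$.

**K3-28.** The flag variety $G_2/B$ is a bundle $\mathbb P(L)$ over $Q^5\subset\mathbb P^6$, whose fibres map to lines in $G_2\mathrm{Gr}(2,7)$. We have $\det L^\vee=\mathcal O(3)$. The hyperplane $K$ gives a general section of $L^\vee$. Its zero locus is a sextic del Pezzo threefold [O], which contains a 2-dimensional family of lines $m$. The image $T$ of $\mathbb P(L|_m)$ is a surface of degree 3 in $X_0$.

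By Bertini, for general choices $T$ meets $S$ transversally in three points $U_1,U_2,U_3$. The lines $\mathbb P(U_k)\subset\mathbb P^6$ all meet $m$. They are pairwise disjoint, because $S$ contains no line. They lie in no common $\mathbb P^3$, because $S$ contains no conic. So $m$ is their only common transversal. Thus $T\cap S$ determines $T$. It also determines $K$, because it is finite.

**K3-24.** Here $S\subset\mathrm{Gr}(2,V)$ is the zero locus of a section of $\mathcal F=\mathcal U^\vee(1)\oplus\mathcal O(1)^{\oplus2}$. It has degree 12, and $\mathcal W=\mathcal U^\vee|_S$ has $\deg c_2(\mathcal W)=5$.

By Bott's theorem, no twist of $\mathcal O$, $\mathcal U$ or $\mathrm{Sym}^2\mathcal U$ has cohomology in degrees $1,\dots,5$. The Koszul complex then shows that, for $\mathcal G=\mathcal F$ or $\mathcal U^\vee$, the restriction $H^0(\mathcal G)\to H^0(\mathcal G|_S)$ is onto and $H^1(\mathcal G|_S)=0$. Serre duality gives $H^2(\mathcal G|_S)=0$. By Riemann–Roch,
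$$h^0(\mathcal W)=5,\qquad h^0(\mathcal F|_S)=29+8+8=45.$$
So these zero loci fill an open subset of dimension 45 in the Hilbert scheme.

Polarized K3 surfaces have 19 moduli. Hence a fixed general polarized $S$ has a family of such embeddings of dimension at least 26. Choosing in addition a general $[\sigma]\in\mathbb P(V^\vee)$ gives at least 30 parameters.

The zero scheme $z\subset S$ of $\sigma$ has length 5 and represents the restriction of $c_2(\mathcal U^\vee)$. The sequence
$$0\to\mathcal O_S\to\mathcal W\to I_z(1)\to0$$
gives $h^1(I_z(1))=1$, so $\dim\mathrm{Ext}^1(I_z(1),\mathcal O_S)=1$. Thus $z$ determines $(\mathcal W,[\sigma])$ up to isomorphism. The embedding is then determined by an isomorphism $V^\vee\cong H^0(\mathcal W)$ up to scalar, which involves 24 parameters. So $z$ moves in dimension at least $6>5$.

This completes the proof of Theorem C. ∎

## 7. Proof of Theorem D

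The case $m=2$ is Theorem B. Let $m\ge3$, and put
$$M=\mathbb P^1\times\mathbb P^{m+1},\qquad \mathcal F=\mathcal O(1,1)\oplus\mathcal O(0,4)\oplus\mathcal O(0,1)^{\oplus(m-2)}.$$
The zero locus $Y$ of a very general section of $\mathcal F$ is a quartic K3 surface $S$, blown up at its four intersection points with a very general line. Let $x$ be one of these points.

The same section defines a smooth divisor $X$ of dimension $2m$ in the projective bundle of rank one quotients of $\mathcal F$. With $\zeta=c_1(\mathcal O(1))$, adjunction gives
$$-K_X=(m-1)\zeta+(1,-1).$$
Since $m\geq3$, each summand of $\mathcal F$ becomes ample after twisting by $\frac1{m-1}(1,-1)$. So $X$ is Fano.

By Jiang's motivic Cayley trick [J, Theorem 3.1 and Corollary 3.8],
$$h(X)\cong h(Y)(1-m)\oplus\bigoplus_{k=0}^{m-2}h(M)(-k).$$
The first summand is embedded by $j_*p^*$, where $p$ is the restriction of the projective bundle to $Y$ and $j$ is its inclusion in $X$. Hence $X$ is of K3 type, and $\mathrm{CH}^k_{\rm hom}(X)=0$ for $k\ne m+1$.

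For $D$ ample on $M$ and $\beta\in\mathrm{CH}^1(Y)$, we have $D\cdot j_*p^*\beta=j_*p^*(D|_Y\cdot\beta)$. As in Lemma 3.1(b), it follows that $\mathrm{CH}^1(X)\cdot\mathrm{CH}^m(X)$ contains $j_*p^*(x-o)$. This class is essential by Corollary 4.3(a). By Lemma 4.1, $X$ has no MCK decomposition. ∎
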